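\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rF}{\mathrm{F}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
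\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Cycles on Fano schemes]{Cycles on Fano schemes of intersections of quadrics and the generalized Bloch conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the generalized Bloch conjecture for the smooth Fano schemes of expected dimension of intersections of three or more quadrics, and the generalized Hodge conjecture for the very general ones with ample or trivial anticanonical bundle. For equations of arbitrary degrees, we show that the Chow groups of small dimension of the Fano scheme are those of the Grassmannian, which solves a problem of Debarre and Manivel.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $n$ and let $X\subset \PP(V)$ be defined by $c$ forms of degrees $d_1,\dots,d_c\geq 2$. The Fano scheme
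$$F_r=F_r(X)\subset G_r=\Gr(r,V)$$
parameterizes the $r$-dimensional subspaces of $V$ on which these forms vanish, that is, the $(r-1)$-planes in $X$. It is the zero scheme of a section of a vector bundle of rank $e_r$, and its expected dimension is $\delta_r$, where
$$e_r=\sum_{l=1}^c\binom{r+d_l-1}{d_l},\qquad \delta_r=r(n-r)-e_r.$$
We always exclude the case of a single quadric. Chow groups and cohomology groups have rational coefficients.

The size of the Chow groups of a variety should be visible in its Hodge numbers. For cycles of small dimension, the precise prediction is the generalized Bloch conjecture, see \cite{Voi13,Voi14}.

\begin{conjecture}\label{gbc}
Let $Y$ be a smooth projective variety such that $\rH^{p,q}(Y)=0$ whenever $p\neq q$ and $q<\kappa$. Then the cycle class map is injective on $\CH_i(Y)$ for $i<\kappa$.
\end{conjecture}

The converse is a theorem, see \cite[Theorem 10.31]{Voi03}. The cohomological counterpart of Conjecture \ref{gbc} is the generalized Hodge conjecture: a sub-Hodge structure $L\subset \rH^k(Y)$ with $L^{k-q,q}=0$ for $q<m$ should be supported on a closed algebraic subset of codimension at least $m$.

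For a complete intersection $X=F_1$, Paranjape \cite{Par94} showed that $\CH_i(X)=\QQ$ when $n$ is large with respect to $i$ and the degrees. Better bounds are due to Esnault, Levine and Viehweg \cite{ELV97} and to Otwinowska \cite{Otw99}. In general they remain far from Conjecture \ref{gbc}. Intersections of quadrics are an exception: for them Otwinowska obtained the conjectured range, see also \cite{BT16}.

Much less is known for $r\geq 2$. Debarre and Manivel proved a Lefschetz theorem for the cohomology of $F_r$ in \cite{DM98}. In Section 6 of that paper they raised the problem of showing that the Chow groups of small dimension of $F_r$ and $G_r$ agree when $n$ is large, and they treated zero-cycles and one-cycles. For two quadrics, the cohomology of $F_r$ was computed by Chen, Vilonen and Xue \cite{CVX17}, and the motivic class of the variety of lines was recently studied by Ji and Suzuki \cite{JS26}.

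Suppose that $X$ is defined by $c\geq 3$ quadrics and that $F_r$ is smooth of dimension $\delta_r>0$. Its canonical bundle is $\cO(-\iota)$, where
$$\iota=n-c(r+1).$$
If $\iota\leq 0$, then $F_r$ has a nonzero holomorphic form of top degree and Conjecture \ref{gbc} says nothing. We settle all the remaining cases (Theorem \ref{bloch}):

\begin{theorem}\label{main1}
Let $X$ be defined by $c\geq 3$ quadrics. Assume that $F_r$ is smooth of dimension $\delta_r$ and that $\iota\geq 1$. Put
\begin{equation}\label{kappa}
\kappa=\min\Bigl\{\Bigl\lceil \frac n2\Bigr\rceil-c-r+1,\ \max\Bigl(r,\Bigl\lceil\frac{r\iota}{2}\Bigr\rceil\Bigr)\Bigr\}.
\end{equation}
Then the push-forward $\CH_i(F_r)\to\CH_i(G_r)$ is an isomorphism for $i<\kappa$, and $\rH^{p,\kappa}(F_r)\neq 0$ for some $p>\kappa$. In particular, $\CH_\kappa(F_r)_{\rm hom}\neq 0$, and Conjecture \ref{gbc} holds for $F_r$.
\end{theorem}

For example, four quadrics in $\PP^{4r+4}$ give a Fano variety $F_r$ of dimension $r^2+3r$ with $\iota=1$. Its Chow groups agree with those of $G_r$ in dimensions $0,\dots,r-1$, but not in dimension $r$.

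The proof also determines the coniveau of every piece of the cohomology. This gives the second result (Theorem \ref{ghc}):

\begin{theorem}\label{main2}
Let $X$ be a very general intersection of $c\geq 3$ quadrics, and assume that $\iota\geq 0$. Then the generalized Hodge conjecture holds for $F_r$, in every degree and every coniveau.
\end{theorem}

One half of the argument works for equations of any degrees, and it solves the problem of Debarre and Manivel with an explicit bound.

\begin{theorem}[Theorem \ref{anydegree}]\label{main3}
Let the degrees $d_l$ be arbitrary, and assume that $F_r$ is smooth of dimension $\delta_r$. If $i\geq 0$ and
$$n\geq i+1+\frac{e_{r+i+1}-e_r}{i+1},$$
then $\CH_j(F_r)\to \CH_j(G_r)$ is an isomorphism for all $j\leq i$.
\end{theorem}

For $i=0$ the inequality says that the anticanonical bundle of $F_r$ is a positive multiple of $\cO(1)$, and for $r=c=1$ it is Otwinowska's bound for hypersurfaces. Unlike Theorem \ref{main1}, Theorem \ref{main3} does not reach the range predicted by Conjecture \ref{gbc} in general.

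The Cayley trick replaces $F_s$ by a hyperplane section $H_s$ of a projective bundle $P_s$ over $G_s$. We work with self-correspondences of $H_s$ modulo exterior products and modulo terms coming from the $H_j$ with $j<s$, and we obtain two expressions for the diagonal. The first comes from composing an incidence correspondence with its transpose. Computations of this kind appear in Voisin's relation on the variety of lines of a cubic fourfold \cite{Voi08} and in the work of de Cataldo and Migliorini on semismall resolutions \cite{dCM04}. The second rests on the observation that, modulo the same terms, $P_s$ may be replaced by a finite cover of any dense open subset. On a suitable cover, $H_s$ becomes an open subset of a family of quadrics in $\PP^{ns-1}$. For $s=1$ this is the classical quadric bundle of a linear system of quadrics, see \cite{Bea77}. To control the error terms we spread cycles over the space of all equations, following Voisin \cite{Voi13} and Fu, Laterveer and Vial \cite{FLV19}. Finally, the period of a residue along a vanishing cycle shows that the resulting bound cannot be improved.

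\section{Notation}
We fix here the objects used in all later sections.
\begin{itemize}
\item $B=\bigoplus_l\Sym^{d_l}V^\vee$ is the affine space of equations $f=(f_1,\dots,f_c)$, and $K=\CC(B)$. The \emph{generic} $f$ is the tautological $K$-point of $B$. Complex varieties are regarded over $K$ by base change.
\item $\PP$ is the space of lines in $\bigoplus_l\Sym^{d_l}V$. Each $f\in B$ defines a linear form $w_f$ on $\PP$.
\item The \emph{support} of $A\in\bigoplus_l\Sym^{d_l}V$ is the smallest subspace $\Lambda\subset V$ with $A\in\bigoplus_l\Sym^{d_l}\Lambda$. It is the image of the contraction map $\bigoplus_l\Sym^{d_l-1}V^\vee\to V$. The closed subset $Z_s\subset \PP$ consists of the points whose support has dimension at most $s$, so that $Z_0=\emptyset$.
\item $\cU_s$ is the tautological subbundle on $G_s$, and
$$P_s=\bigl\{(\Lambda,[A])\in G_s\times\PP~\big|~A\in\textstyle\bigoplus_l\Sym^{d_l}\Lambda\bigr\}$$
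is a $\PP^{e_s-1}$-bundle over $G_s$. The projection $\varphi_s:P_s\to Z_s$ is bijective over $Z_s\setminus Z_{s-1}$, and $\cO_{P_s}(1)=\varphi_s^*\cO(1)$.
\item $H_s\subset P_s$ is the zero scheme of $w_f$. Its expected dimension is $h_s=\delta_s+2e_s-2$. We write $F_s(f)$ and $H_s(f)$ when $f$ has to be specified. By Bertini's theorem, there is a dense open subset $U\subset B$ over which all the $F_s$ and $H_s$ are empty or smooth of the expected dimension.
\item For $s\leq t$, the incidence variety $I_{s,t}$ consists of the triples $(\Lambda,\Lambda',[A])$ with $(\Lambda,[A])\in P_s$ and $\Lambda\subset\Lambda'\in G_t$. It has projections
$$P_s\xleftarrow{\ \rho\ }I_{s,t}\xrightarrow{\ \tau\ }P_t,$$
and $\rho$ is a Grassmann bundle with fibers $\Gr(t-s,V/\Lambda)$. We put $J_{s,t}=\rho^{-1}(H_s)=\tau^{-1}(H_t)$ and
$$\nu_{s,t}=\dim P_t-\dim I_{s,t}=e_t-e_s-s(t-s).$$
\end{itemize}

\section{Preliminaries}

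\subsection{Fano schemes}
We need two results of Debarre and Manivel, \cite[Th\'eor\`emes 2.1 and 3.4]{DM98}.

\begin{theorem}\label{DM}
Put $\delta_r^-=\min(\delta_r,\,n-2r-c+1)$.
\begin{enumerate}
\item If $\delta_r^-\geq 0$, then $F_r(f)$ is nonempty for every $f\in B$.
\item If $F_r$ is smooth of dimension $\delta_r$, then the restriction $\rH^k(G_r)\to\rH^k(F_r)$ is bijective for $k<\delta_r^-$.
\end{enumerate}
\end{theorem}

The hypothesis of (1) is equivalent to $\delta_r\geq 0$. Indeed, a quadric contributes $1+\frac{r-1}{2}$ to $e_r/r$, and a form of higher degree contributes at least $\frac{(r+1)(r+2)}6\geq r$. As a single quadric is excluded, we have $e_r/r\geq c+r-1$.

\subsection{The Cayley trick}
The projective bundle $P_s|_{F_s}$ is contained in $H_s$. It defines a correspondence $\epsilon\in\CH_{\delta_s+e_s-1}(F_s\times H_s)$.

\begin{lemma}\label{cayley}
For $f\in U$, and for the generic $f$, we have ${}^t\epsilon\circ\epsilon=(-1)^{e_s-1}\Delta_{F_s}$. For $f\in U$ and $p\neq q$, we have
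$$h^{p,q}(F_s)=h^{p+e_s-1,\,q+e_s-1}(H_s).$$
\end{lemma}
\begin{proof}
The normal bundle of $P_s|_{F_s}$ in $H_s$ restricts to $\Omega^1(1)$ on each fiber $\PP^{e_s-1}$, and the top Chern class of this bundle has degree $(-1)^{e_s-1}$. The self-intersection formula gives the first statement. Over $G_s\setminus F_s$, the variety $H_s$ is a $\PP^{e_s-2}$-bundle. Hence $[H_s]=[G_s][\PP^{e_s-2}]+[\mathbb{A}^{e_s-1}][F_s]$ in the Grothendieck ring of varieties, and we take Hodge polynomials.
\end{proof}

\subsection{Supports of correspondences}
Consider smooth projective varieties over a field of characteristic zero. A class in $\CH(Y\times Y')$ is viewed as a correspondence from $Y$ to $Y'$. It is \emph{decomposable} if it is a sum of exterior products. It is \emph{supported in codimension $m$} if it is supported on $W\times Y'$ for a closed subset $W\subset Y$ of codimension at least $m$.

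A composition is decomposable as soon as one of its factors is. By refined intersection theory \cite[Chapter 8]{Ful98}, a composition is supported on the set-theoretic composition of the supports of its factors.

\begin{lemma}\label{support}
Let $\gamma\in\CH_{\dim Y+a}(Y\times Y')$, and let $R\in\CH(Y'\times Y'')$ be supported in codimension $m$. Then $\gamma'\circ R\circ\gamma$ is supported in codimension $m-a$, for every correspondence $\gamma'$ with source $Y''$.
\end{lemma}
\begin{proof}
Let $R$ be supported on $W\times Y''$ with $\codim W\geq m$, and let $j:\widetilde W\to Y'$ be a resolution of $W$. Then $R=(j\times \mathrm{id})_*R'$ for some $R'$, and $R\circ\gamma=R'\circ(\mathrm{id}\times j)^*\gamma$. The class $(\mathrm{id}\times j)^*\gamma$ has dimension at most $\dim Y+a-m$, so it is supported in codimension $m-a$. This persists under composition on the left.
\end{proof}

Over $\CC$, we denote by $\rN^m\rH^k(Y)$ the subspace of classes supported on a closed subset of codimension at least $m$. It is a sub-Hodge structure, spanned by the Gysin images from resolutions of such subsets. The transpose of the argument above shows that a correspondence mapping $\rH^k$ to $\rH^{k+2a}$ sends $\rN^m$ to $\rN^{m+a}$. The \emph{Hodge coniveau} of a nonzero Hodge structure $L$ of weight $k$ is the least $q$ with $L^{k-q,q}\neq 0$.

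\subsection{Families of quadrics}
The next lemma is standard, compare \cite{Via13}. We include the proof because no assumption can be made on the fibers. Intersection with a zero scheme is understood in the sense of pseudo-divisors \cite[Chapter 2]{Ful98}.

\begin{lemma}\label{quadrics}
Let $T$ be a variety over a field of characteristic zero, and let $Y\to T$ be the projectivization of a vector bundle of rank $k$. Let $D\subset Y$ be the zero scheme of a section of a line bundle which has degree $d\in\{1,2\}$ on the fibers. Then for every open subset $Y^\circ\subset Y$, intersection with $D$ gives a surjection
$$\CH_{i+1}(Y^\circ)\to\CH_i(D\cap Y^\circ)\qquad\text{for } i<\lceil k/d\rceil-1.$$
\end{lemma}
\begin{proof}
We may assume that $Y^\circ=Y$. Suppose first that $T$ is the spectrum of a field. Since rational Chow groups inject under field extensions, we may take it to be algebraically closed. The statement is clear if the section vanishes or if $d=1$. Otherwise $D$ is a quadric with vertex $\PP^{v-1}$, where $v\geq 0$. The complement of the vertex is a vector bundle of rank $v$ over a smooth quadric $D'$ of dimension $k-v-2$. For $i<v$, the group $\CH_i(D)$ is generated by a linear subspace of the vertex. For $i\geq v$ it equals $\CH_{i-v}(D')$, which is $\QQ$ because $2(i-v)<k-v-2$. In both cases it is generated by the intersection of $D$ with a linear space, since this class has degree $2$.

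In general, let $C\subset D$ be a subvariety of dimension $i$, and let $T'$ be the closure of its image in $T$. The generic fiber of $C\to T'$ has dimension at most $i$. By the first case, there is an $(i+1)$-cycle $z$ on $Y|_{T'}$ such that $[C]-D\cdot z$ is represented by a cycle lying over a proper closed subset of $T'$. We conclude by induction on $\dim T'$.
\end{proof}

\section{Relations in \texorpdfstring{$\CH(H_s\times H_s)$}{CH(H x H)}}\label{S4}
Here we establish the two expressions for the diagonal mentioned in the introduction. Throughout this section $f$ is generic. Thus $F_s$, $H_s$ and all cycles on them are defined over $K$.

\subsection{Cycles on the generic hyperplane section}

\begin{definition}
\begin{enumerate}
\item For $0\leq j\leq s$, the closed subset $\Sigma_j\subset P_s\times P_s$ consists of the pairs $(x,y)$ with $\varphi_s(x)=\varphi_s(y)\in Z_j$.
\item In $\CH_{h_s}(H_s\times H_s)$, we denote by $\cD$ the subspace of decomposable classes, by $\cS^m$ the subspace of classes supported in codimension $m$, and by $\cJ_j$ the subspace of classes supported on $\Sigma_j\cap(H_s\times H_s)$.
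\item For $\beta\in\CH(J_{s,t})$, we put $\Phi_\beta=(\rho,\tau)_*\beta\in\CH(H_s\times H_t)$ and $\Psi_\beta={}^t\Phi_\beta$.
\end{enumerate}
\end{definition}

Note that $\cJ_0=0$, and that $\Sigma_s\setminus\Sigma_{s-1}$ is a dense open subset of the diagonal of $P_s$.

\begin{lemma}\label{generic}
\begin{enumerate}
\item The restriction maps $\CH(G_s)\to\CH(F_s)$ and $\CH(P_s)\to\CH(H_s)$ are surjective.
\item We have $\CH_{h_s}(H_s\times H_s)=\QQ\,\Delta_{H_s}+\cD+\cJ_{s-1}$.
\item Let $D\subsetneq P_s$ be a closed subset defined over $\CC$. A class in $\CH_{h_s}(H_s\times H_s)$ supported on $H_s\times(D\cap H_s)$ belongs to $\cD+\cJ_{s-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The total spaces of the families $F_s(f)$ and $H_s(f)$ over $B$ are vector bundles over $G_s$ and $P_s$. Every cycle on the generic fiber extends to the total space, so (1) follows.

Let $Y=P_s\times P_s$ in case (2), and let $Y=P_s\times D$ in case (3). The given class extends to a cycle $z$ of dimension $h_s+\dim B$ on
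$$\cY=\{(x,y,f)\in Y\times B~|~w_f(x)=w_f(y)=0\}.$$
Two distinct points of $\PP$ impose independent conditions on $f$. So $\cY$ is a subbundle of the trivial bundle with fiber $B$, of corank $2$ over $Y\setminus\Sigma_s$ and of corank $1$ over $Y\cap\Sigma_s$.

Over $Y\setminus\Sigma_s$, the class $z$ is the pull-back of the restriction of a class $\xi\in\CH(Y)$. Intersecting $\xi\times B$ with the divisors $w_f(x)=0$ and $w_f(y)=0$ gives a class $z'$ on $\cY$ which agrees with $z$ over $Y\setminus\Sigma_s$. On the generic fiber, $z'$ becomes the restriction to $H_s\times H_s$ of a class on $P_s\times P_s$. It is decomposable, because $P_s$ is cellular.

By localization, $z-z'$ is the pull-back of a cycle of dimension $h_s+1=\dim P_s$ on $Y\cap\Sigma_s$. Each component of that cycle is either contained in $\Sigma_{s-1}$ or equal to the diagonal of $P_s$. The latter does not occur in case (3).
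\end{proof}

The classes in $\cJ_j$ factor through the smaller Fano schemes, in the following sense.

\begin{lemma}\label{factor}
Let $1\leq j\leq s$. Modulo $\cJ_{j-1}$, every class in $\cJ_j\subset\CH_{h_s}(H_s\times H_s)$ is a sum of compositions $\Phi_\beta\circ\Psi_{\beta'}$ with homogeneous $\beta,\beta'\in\CH(J_{j,s})$.
\end{lemma}
\begin{proof}
The proper map
$$\tau\times\tau:J_{j,s}\times_{H_j}J_{j,s}\to\Sigma_j\cap(H_s\times H_s)$$
is bijective over the complement of $\Sigma_{j-1}$. Hence, modulo $\cJ_{j-1}$, our class is a push-forward from the fiber product. By the formula for the Chow groups of a Grassmann bundle, a class on the fiber product is a sum of classes $\pr_1^*\beta'\cdot\pr_2^*\beta$. As $\rho$ is smooth, the push-forward of such a class is $\Phi_\beta\circ\Psi_{\beta'}$.
\end{proof}

\subsection{The self-intersection of the incidence variety}
For $1\leq s<t$, put
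$$\theta(s,t)=t-s+\frac{e_t-e_s}{t-s}.$$
The inequality $n\geq\theta(s,t)$ is equivalent to $\nu_{s,t}\leq(t-s)(n-t)$, and the right-hand side is the dimension of the fibers of $\rho$.

\begin{proposition}\label{incidence}
Assume that $n\geq\theta(s,t)$. Then there are a class $\beta\in\CH_{h_s+\nu_{s,t}}(J_{s,t})$ and an integer $a\neq 0$ such that
$$\Psi_1\circ\Phi_\beta-a\,\Delta_{H_s}\in\cJ_{s-1}.$$
\end{proposition}
\begin{proof}
Let $I^*\subset I_{s,t}$ be the open subset where the support of $A$ has dimension $s$. There $\Lambda$ is the support of $A$, and $\tau$ embeds $I^*$ as a closed subvariety of $P_t\setminus\varphi_t^{-1}(Z_{s-1})$. Let $N$ be its normal bundle, which has rank $\nu_{s,t}$. Since $J_{s,t}=\tau^{-1}(H_t)$ is a smooth divisor, $N$ restricts to the normal bundle of $J_{s,t}\cap I^*$ in $H_t$.

Comparing the relative tangent bundles of $P_t$ and $I_{s,t}$ over $G_t$, we find
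$$[N]=\sum_l\bigl([\Sym^{d_l}\cU_t]-[\Sym^{d_l}\cU_s]\bigr)\cdot[\cO(1)]-[\cU_s^\vee\otimes(\cU_t/\cU_s)]$$
in the Grothendieck group. On a fiber $\Gr(t-s,V/\Lambda)$ of $\rho$, the bundles $\cU_s$ and $\cO(1)$ are trivial, and $\cU'=\cU_t/\cU_s$ is the tautological subbundle. So $[N]$ restricts to
$$\sum_l\sum_{k=1}^{d_l}\dim(\Sym^{d_l-k}\Lambda)\,[\Sym^k\cU']-s\,[\cU'].$$
The total coefficient of $[\cU']$ is nonnegative. Thus this is the class of a direct sum $N'$ of symmetric powers of $\cU'$.

The bundle $N'^\vee$ is globally generated. The zero scheme of a general section is a Fano scheme of $(t-s)$-dimensional subspaces of a linear subspace of $V/\Lambda$, for a list of forms whose degrees include $d_1,\dots,d_c$. Its expected dimension is $b=(t-s)(n-t)-\nu_{s,t}\geq 0$. By Theorem \ref{DM}(1) and Bertini's theorem, it is nonempty of dimension $b$. Therefore
$$a=\int_{\Gr(t-s,V/\Lambda)}c_1(\cU'^\vee)^b\,c_{\nu_{s,t}}(N')\neq 0.$$

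Take $\beta=c_1((\cU_t/\cU_s)^\vee)^b$ on $J_{s,t}$. The composition $\Psi_1\circ\Phi_\beta$ is the push-forward of a refined intersection class on $J_{s,t}\times_{H_t}J_{s,t}$, so it comes from a class on $\Sigma_s\cap(H_s\times H_s)$. Over the complement of $\Sigma_{s-1}$, the fiber product is $J_{s,t}\cap I^*$, and the refined class is $\beta\cdot c_{\nu_{s,t}}(N)$ by the self-intersection formula. Its push-forward is $a$ times the diagonal. The localization sequence finishes the proof.
\end{proof}

\subsection{Passing to an open subset}
The following lemma combines the argument of Bloch--Srinivas and Paranjape \cite{BS83,Par94} with Lemma \ref{generic}. It is essential that the open subset does not depend on $f$.

\begin{lemma}\label{open}
Let $P^\circ\subset P_s$ be a dense open subset defined over $\CC$, and put $H^\circ=H_s\cap P^\circ$. Assume that
$$\CH_{i+1}(P^\circ_L)\to\CH_i(H^\circ_L)$$
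is surjective for all $i<m$ and all field extensions $L/K$. Then
$$\Delta_{H_s}\in\cD+\cS^m+\cJ_{s-1}.$$
If $P^\circ=P_s$, then $\Delta_{H_s}\in\cD+\cS^m$.
\end{lemma}
\begin{proof}
We show by induction on $i\leq m$ that, on $H_s\times H^\circ$, the diagonal is the sum of a class restricted from $H_s\times P^\circ$ and a cycle $R_i$ supported on $W_i\times H^\circ$, where $\codim W_i\geq i$. This is clear for $i=0$.

Let $i<m$, and let $W$ be a component of $W_i$ of codimension $i$. Over the generic point of $W$, the cycle $R_i$ is an $i$-cycle on $H^\circ_{K(W)}$. By assumption, its class is the restriction of an $(i+1)$-cycle on $P^\circ_{K(W)}$. We take the closure of the latter in $W\times P^\circ$, intersect it with $W\times H^\circ$ and subtract the result from $R_i$. Once this is done for all such $W$, the remainder is rationally equivalent to a cycle lying over a subset of codimension at least $i+1$. This completes the induction.

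A class on $H_s\times P^\circ$ extends to $H_s\times P_s$, where it is decomposable because $P_s$ is cellular. By localization, $\Delta_{H_s}$ is therefore the sum of an element of $\cD+\cS^m$ and a class supported on $H_s\times(H_s\setminus H^\circ)$. Lemma \ref{generic}(3) applies to this last class.
\end{proof}

\begin{definition}
We say that $H_s$ has \emph{depth at least $\mu$} if
$$\Delta_{H_s}\in\cD+\cS^{\mu+e_s-1}+\cJ_{s-1}.$$
\end{definition}

\begin{proposition}\label{depth}
\begin{enumerate}
\item If $s<t$ and $n\geq\theta(s,t)$, then $H_s$ has depth at least $s(t-s)$.
\item If all the $d_l$ are equal to $2$, then $H_s$ has depth at least $\lceil ns/2\rceil-e_s$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The divisor $H_t$ has degree $1$ on the fibers of $P_t\to G_t$. Lemmas \ref{quadrics} and \ref{open} give $\Delta_{H_t}\in\cD+\cS^{e_t-1}$. We insert this into
$$a\,\Delta_{H_s}\equiv\Psi_1\circ\Delta_{H_t}\circ\Phi_\beta\pmod{\cJ_{s-1}}.$$
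The correspondence $\Phi_\beta$ has dimension $h_s+\nu_{s,t}$. By Lemma \ref{support}, the right-hand side lies in $\cD+\cS^m$ with
$$m=e_t-1-\nu_{s,t}=s(t-s)+e_s-1.$$

(2) Regard the elements of $(\Sym^2\CC^s)^c$ as tuples $A=(A_1,\dots,A_c)$ of symmetric matrices. Let $T$ be the affine space of tuples in which $A_1$ is the identity and $A_2$ is diagonal. It has dimension $e_s-s^2$. Put
$$Y=T\times\PP(\Hom(\CC^s,V)),$$
and let $Y'\subset Y$ be the open subset of pairs $(A,[x])$ with $x$ injective. Consider the morphism
$$\pi:Y'\to P_s,\qquad (A,[x])\mapsto\bigl(x(\CC^s),\,[xA_1{}^tx,\dots,xA_c{}^tx]\bigr).$$
It is dominant, since two general quadratic forms can be diagonalized simultaneously. Both sides have dimension $e_s-s^2+ns-1$. Hence there is a dense open subset $P^\circ\subset P_s$, defined over $\CC$, such that $Y^\circ=\pi^{-1}(P^\circ)\to P^\circ$ is finite and surjective.

The pull-back of $w_f$ is $\sum_l\tr(f_l\,xA_l{}^tx)$. It is quadratic in $x$, and it extends to a section of $\cO(2)$ on $Y$. Let $L/K$ be a field extension and let $i<\lceil ns/2\rceil-1$. By Lemma \ref{quadrics}, the map
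$$\CH_{i+1}(Y^\circ_L)\to\CH_i(\pi^{-1}(H^\circ)_L)$$
is surjective. The push-forward by a finite surjective map is surjective on rational Chow groups. So the projection formula shows that $\CH_{i+1}(P^\circ_L)\to\CH_i(H^\circ_L)$ is surjective too. We apply Lemma \ref{open} with $m=\lceil ns/2\rceil-1$.
\end{proof}

\section{Cycles of small dimension on \texorpdfstring{$F_r$}{F}}

\subsection{A decomposition of the diagonal}
We now assemble the relations on $H_1,\dots,H_r$ into a single relation on $F_r$.

\begin{proposition}\label{decomposition}
Assume that, for $1\leq s\leq r$, the generic $H_s$ has depth at least $\mu_s$. Put
$$\mu=\min_{1\leq s\leq r}\bigl(\mu_s-s(r-s)\bigr).$$
Let $f\in B$ be any point for which $F_r=F_r(f)$ is smooth of dimension $\delta_r$. Then for $i<\mu$, the map $\CH_i(F_r)\to\CH_i(G_r)$ is injective and the cycle class map $\CH_i(F_r)\to\rH_{2i}(F_r)$ is bijective.
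\end{proposition}
\begin{proof}
We begin with the generic $f$, and show that in $\CH_{h_r}(H_r\times H_r)$ we have
\begin{equation}\label{step}
\cJ_s\subset\cJ_{s-1}+\cD+\cS^{\mu+e_r-1}\qquad\text{for }1\leq s\leq r.
\end{equation}
By Lemma \ref{factor}, it is enough to treat a class $\Phi_\beta\circ\Delta_{H_s}\circ\Psi_{\beta'}$ with $\beta,\beta'\in\CH(J_{s,r})$. Write $\Delta_{H_s}$ as a sum of three terms, as in the definition of depth. The decomposable term contributes an element of $\cD$. The term in $\cJ_{s-1}$ contributes an element of $\cJ_{s-1}$, because $\Phi_\beta$ and $\Psi_{\beta'}$ are supported on pairs of points with the same image in $\PP$. Finally, $\Psi_{\beta'}$ has dimension at most $\dim J_{s,r}=h_r-\nu_{s,r}$. By Lemma \ref{support}, the contribution of the remaining term is supported in codimension
$$\mu_s+e_s-1+\nu_{s,r}=\mu_s-s(r-s)+e_r-1.$$
This proves \eqref{step}.

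As $\Delta_{H_r}\in\cJ_r$ and $\cJ_0=0$, we get $\Delta_{H_r}\in\cD+\cS^{\mu+e_r-1}$. We compose with $\epsilon$ on the right and with ${}^t\epsilon$ on the left. Lemmas \ref{cayley}, \ref{support} and \ref{generic}(1) give
\begin{equation}\label{diagonal}
\Delta_{F_r}=\sum_k\alpha_k|_{F_r}\times\alpha'_k|_{F_r}+R,
\end{equation}
where $\alpha_k,\alpha'_k\in\CH(G_r)$ and $R$ is supported on $W\times F_r$ with $\codim W\geq\mu$.

This relation spreads out over a dense open subset of $B$. Given $f$ as in the statement, choose a line through $f$ which meets that open subset. The family of Fano schemes is smooth near $f$, so we may specialize along this line \cite[Section 20.3]{Ful98}. The limit of $W$ again has codimension at least $\mu$. Hence \eqref{diagonal} holds for $F_r(f)$.

The action of $R$ factors through the pull-back to a resolution of $W$. It is therefore zero on $\CH_i(F_r)$ and on $\rH_{2i}(F_r)$ for $i<\mu$. An element $z$ of either group thus satisfies
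$$z=\sum_{\codim\alpha_k=i}\deg(z\cdot\alpha_k|_{F_r})\,\alpha'_k|_{F_r}.$$
The right-hand side is algebraic and depends only on the image of $z$ in $\CH_i(G_r)=\rH_{2i}(G_r)$. Both assertions follow.
\end{proof}

\subsection{Equations of arbitrary degrees}

\begin{theorem}\label{anydegree}
Let $F_r$ be smooth of dimension $\delta_r$, and assume that $n\geq\theta(r,r+i+1)$. Then $\CH_j(F_r)\to\CH_j(G_r)$ is an isomorphism for $j\leq i$.
\end{theorem}
\begin{proof}
Put $t=r+i+1$ and $u_k=e_{k+1}-e_k$. We have
$$u_{k+1}-u_k=\sum_l\dim\Sym^{d_l-2}\CC^{k+2}\geq 2,$$
so the sequence $u_k+2(t-1-k)$ is nondecreasing. Its average over $s\leq k\leq t-1$ is $\theta(s,t)-1$. Hence $\theta(s,t)\leq\theta(r,t)\leq n$ for all $s\leq r$. By Proposition \ref{depth}(1), we may take $\mu_s=s(t-s)$ in Proposition \ref{decomposition}. Then $\mu=t-r=i+1$, which gives the injectivity.

From $n\geq\theta(1,t)$ and $e_t-e_1\geq e_{t-1}$ we obtain $\delta_{t-1}\geq 0$. By Theorem \ref{DM}(1), the equations vanish on a subspace $\Lambda$ of dimension $r+i$. Then $\Gr(r,\Lambda)\subset F_r$, and the Schubert varieties of $\Gr(r,\Lambda)$ generate $\CH_j(G_r)$ for $j\leq i$.
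\end{proof}

\subsection{Intersections of quadrics}
From now on all the $d_l$ are equal to $2$ and $c\geq 3$. Thus $e_s=cs(s+1)/2$. Put $\iota_s=n-c(s+1)$. When $\iota_s\geq 0$, we define
$$\kappa_s=\begin{cases}s&\text{if }\iota_s=1,\\ \lceil s\iota_s/2\rceil&\text{otherwise,}\end{cases}\qquad m_s=\kappa_s+e_s-1.$$
Since $\delta_s=s\iota_s+e_s-s^2$ and $2\kappa_s\leq s\iota_s+s$, we have
\begin{equation}\label{level}
h_s-2m_s=\delta_s-2\kappa_s\geq\frac{(c-2)s(s+1)}{2}\geq 1.
\end{equation}

\begin{lemma}\label{depthquadrics}
If $\iota_s\geq 0$, then the generic $H_s$ has depth at least $\kappa_s$.
\end{lemma}
\begin{proof}
We have $\lceil ns/2\rceil-e_s=\lceil s\iota_s/2\rceil$, so Proposition \ref{depth}(2) covers the case $\iota_s\neq 1$. If $\iota_s=1$, then $n=\theta(s,s+1)$ and we use Proposition \ref{depth}(1).
\end{proof}

\begin{proposition}\label{vanishing}
Under the assumptions of Theorem \ref{main1}, the map $\CH_i(F_r)\to\CH_i(G_r)$ is an isomorphism for $i<\kappa$.
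\end{proposition}
\begin{proof}
The number \eqref{kappa} is $\kappa=\min(\kappa_1-(r-1),\kappa_r)$. We check that $\kappa_s-s(r-s)\geq\kappa$ for all $s\leq r$. For $s<r$, and also for $s=r$ if $\iota\geq 2$, this number equals $\lceil g(s)\rceil$, where
$$g(s)=\tfrac12\,s\,\bigl(\iota+(c-2)(r-s)\bigr).$$
The function $g$ is concave, which settles the case $\iota\geq 2$. If $\iota=1$ and $r\geq 2$, then $g(r-1)-g(1)=(r-2)/2\geq 0$, so $g(s)\geq g(1)$ for $1\leq s\leq r-1$.

By Lemma \ref{depthquadrics} and Proposition \ref{decomposition}, we get $\CH_i(F_r)=\rH_{2i}(F_r)$ for $i<\kappa$. For these $i$ we have $2i<\delta_r$ by \eqref{level}, and $2i\leq n+1-2c-2r$ by \eqref{kappa}. Thus $2i<\delta_r^-$, and Theorem \ref{DM}(2) gives $\rH_{2i}(F_r)=\rH_{2i}(G_r)$.
\end{proof}

\section{The coniveau of \texorpdfstring{$\rH^*(F_r)$}{H(F)}}
It remains to compare the bound of Proposition \ref{vanishing} with the Hodge numbers. We continue with $c\geq 3$ quadrics, and $f$ now denotes a complex point of $B$.

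\subsection{An irreducible variation of Hodge structure}
For $f\in U$, let $L_s\subset\rH^*(H_s)$ be the sum of the image of $\rH^*(P_s)$ and of the subspaces $\tau_*\rH^*(J_{j,s})$ for $j<s$. The quotients
$$M_s=\rH^*(H_s)/L_s$$
form a graded variation of Hodge structure over $U$.

The relations of Section \ref{S4} spread out, so they hold on $H_s(f)\times H_s(f)$ for general $f$. By Lemmas \ref{generic}(1) and \ref{factor}, the correspondences coming from $\cD+\cJ_{s-1}$ map $\rH^*(H_s)$ into $L_s$. The space $\cD+\cJ_{s-1}$ is stable under transposition.

\begin{lemma}\label{irreducible}
If $M_s\neq 0$, then it is concentrated in one degree, and the monodromy representation of $\pi_1(U)$ on it is irreducible.
\end{lemma}
\begin{proof}
Let $\cY\to B$ be the family with fibers $H_s(f)\times H_s(f)$. We first show that every monodromy invariant class on a smooth fiber is the restriction of an algebraic cycle on $\cY|_U$.

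Call a variety $Y$ \emph{good} if, for every $k$, the lowest weight part $W_{-k}\rH_k^{\rm BM}(Y)$ of its Borel--Moore homology is spanned by algebraic classes. For a closed subset and its complement, these lowest weight parts form a right exact sequence. So an open subset of a good variety is good, and so is a variety stratified by good varieties. A vector bundle over a good variety is also good. Now $\cY$ is stratified by vector bundles over $(P_s\times P_s)\setminus\Sigma_s$ and over the $\Sigma_j\setminus\Sigma_{j-1}$. These are open subsets of $P_s\times P_s$ and of $I_{j,s}\times_{P_j}I_{j,s}$, whose cohomology is algebraic. Hence $\cY|_U$ is good. By the theorem of the fixed part \cite[4.1.1]{Del71}, an invariant class comes from a smooth compactification of $\cY|_U$. It thus comes from the lowest weight part of $\rH^*(\cY|_U)$, which is algebraic.

The monodromy representation on $\rH^*(H_s)$ is semisimple \cite[4.2.6]{Del71}. So a graded equivariant endomorphism $u$ of $M_s$ lifts to a graded equivariant endomorphism $\tilde u$ of $\rH^*(H_s)$. By the previous paragraph and Lemma \ref{generic}(2), the map $\tilde u$ is the sum of a scalar and a map with image in $L_s$. Hence $u$ is a scalar, and the lemma follows from semisimplicity.
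\end{proof}

\subsection{A residue with a nonzero period}
To detect the extremal Hodge component of $M_s$, we construct a differential form and a vanishing cycle.

\begin{lemma}\label{form}
If $\iota_s\geq 0$, then the line bundle $K_{P_s}\otimes\cO_{P_s}(m_s+1)$ has a nonzero section $\omega$.
\end{lemma}
\begin{proof}
This line bundle is $(\det\cU_s)^{\iota_s}\otimes\cO_{P_s}(\kappa_s)$. So we have to assign to each $A\in(\Sym^2\Lambda)^c$ an element of $(\det\Lambda)^{\iota_s}$, regularly in $(\Lambda,A)$ and homogeneously of degree $\kappa_s$ in $A$.

The determinant $\det A_1\in(\det\Lambda)^2$ has degree $s$. Its powers settle the case where $\iota_s$ is even. Its product with a Pl\"ucker coordinate settles the case $\iota_s=1$. For the other odd values, it suffices to find a nonzero expression in $(\det\Lambda)^3$ of degree $\lceil 3s/2\rceil$ and to multiply it by a power of $\det A_1$. Consider the skew-symmetric matrix
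$$\Theta=\begin{pmatrix}0&A_1&A_2\\-A_1&0&A_3\\-A_2&-A_3&0\end{pmatrix}\in\textstyle\bigwedge^2(\Lambda^{\oplus 3}).$$
When $A_1$ is the identity, the kernel of $\Theta$ is isomorphic to the kernel of the commutator $[A_2,A_3]$. If $A_2$ is diagonal with distinct entries, this commutator runs through all skew-symmetric matrices as $A_3$ varies. Hence for general $A$, the corank of $\Theta$ is $0$ if $s$ is even and $1$ if $s$ is odd.

For even $s$ we take the Pfaffian of $\Theta$. For odd $s$, the exterior power $\Theta^{(3s-1)/2}$ is a nonzero element of $(\det\Lambda)^3\otimes(\Lambda^\vee)^{\oplus 3}$. We apply $A_1:\Lambda^\vee\to\Lambda$ to a nonzero component, and then a general linear form on $V$. The result has degree $(3s+1)/2$.
\end{proof}

\begin{lemma}\label{node}
Let $\iota_s\geq 0$, and let $\omega$ be as in Lemma \ref{form}. There are $f\in B$ and $x\in P_s\setminus\varphi_s^{-1}(Z_{s-1})$ such that $\omega(x)\neq 0$ and $H_s(f)$ has an ordinary double point at $x$.
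\end{lemma}
\begin{proof}
Fix a real structure on $V$. The real points $x=(\Lambda,[A])$ with $A_1$ positive definite are Zariski dense in $P_s$, and they do not lie over $Z_{s-1}$. We choose one such that $\omega(x)\neq 0$ and such that only scalar matrices commute with both $A_2A_1^{-1}$ and $A_3A_1^{-1}$. The last condition is open. It holds when $A_1$ is the identity, $A_2$ is diagonal with distinct entries and $A_3$ has no zero entry.

Write $V=\Lambda\oplus V'$ over the reals. The surjection
$$(\Lambda^\vee)^c\to\Lambda,\qquad(\xi_l)\mapsto\sum_lA_l\xi_l$$
has a kernel $E$ of dimension $(c-1)s\leq\dim V'$. Choose a real linear map $(b_1,\dots,b_c):V'\to(\Lambda^\vee)^c$ with image $E$. Using real bases, put
$$f_1=\begin{pmatrix}0&b_1\\{}^tb_1&\mathrm{Id}\end{pmatrix},\qquad f_l=\begin{pmatrix}0&b_l\\{}^tb_l&0\end{pmatrix}\quad(l\geq 2).$$
A neighborhood of $x$ is parameterized by the graph of $u\in\Hom(\Lambda,V')$ and the tuple $A+a$, where $a$ lies in a real complement $C$ of the line $\CC A$ in $(\Sym^2\Lambda)^c$. Since $\sum_lA_lb_l=0$, we have
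$$w_f=\tr(A_1\,{}^tu\,u)+2\tr\Bigl(\sum_la_lb_l\,u\Bigr)+\text{terms of order three}.$$

The linear map $a\mapsto\sum_la_lb_l$ is injective on $C$. Indeed, an element $a$ of its kernel vanishes on $E$, so $a_l=gA_l$ for some endomorphism $g$ of $\Lambda$. As all the $gA_l$ are symmetric, $g$ commutes with the matrices $A_lA_1^{-1}$. Hence $g$ is a scalar and $a=0$.

The Hessian of $w_f$ at $x$ therefore has the form $\bigl(\begin{smallmatrix}Q&R\\{}^tR&0\end{smallmatrix}\bigr)$, where $Q$ is real and positive definite and $R$ is real and injective. It is nondegenerate, because ${}^tRQ^{-1}R$ is positive definite.
\end{proof}

\begin{proposition}\label{coniveau}
Assume that $\iota_s\geq 0$.
\begin{enumerate}
\item $M_s$ is nonzero, it is concentrated in degree $h_s$, and its Hodge coniveau is $m_s$.
\item For general $f$, the map $\rN^{m_s}\rH^{h_s}(H_s)\to M_s$ is surjective.
\item For very general $f$, every nonzero sub-Hodge structure of $M_s$ has Hodge coniveau $m_s$.
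\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{depthquadrics}, the diagonal is congruent modulo $\cD+\cJ_{s-1}$ to a class $R\in\cS^{m_s}$. The image of ${}^tR$ in cohomology lies in $\rN^{m_s}$. So $\rN^{m_s}\rH^*(H_s)\to M_s$ is surjective for general $f$. To prove (1) and (2), it is now enough by Lemma \ref{irreducible} to find, for one point of $U$, a class in the step $\rF^{h_s-m_s}\rH^{h_s}(H_s)$ of the Hodge filtration which does not lie in $L_s$.

Put $d=\dim P_s=h_s+1$ and $k=m_s+1$. By \eqref{level}, we have $2k\leq d$. Take $\omega$, $f$ and $x$ as in Lemmas \ref{form} and \ref{node}, and choose $f'\in U$ with $w_{f'}(x)\neq 0$. For small real $\lambda>0$, the point $f-\lambda f'$ lies in $U$. Write $H_\lambda=H_s(f-\lambda f')$, and consider
$$\eta_\lambda=\Res\frac{\omega}{(w_f-\lambda w_{f'})^{k}}\in\rH^{h_s}(H_\lambda,\CC).$$
For a smooth divisor, the filtration of the de Rham complex by the order of the pole computes the Hodge filtration of the complement \cite[3.1.11]{Del71}. Hence $\eta_\lambda\in\rF^{d-k}=\rF^{h_s-m_s}$.

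By the Morse lemma, there are holomorphic coordinates $z_1,\dots,z_d$ centered at $x$ in which $w_f/w_{f'}$ becomes $\psi=\sum z_i^2$. Write $\omega/w_{f'}^k=g(z)\,dz_1\wedge\dots\wedge dz_d$, so that $g(0)\neq 0$. Let $S_\lambda\subset H_\lambda$ be the real sphere $\psi=\lambda$. It bounds a ball in $P_s$, and it is disjoint from $\varphi_s^{-1}(Z_{s-1})$. Therefore integration over $S_\lambda$ vanishes on $L_s$. On the other hand, Leray's residue formula gives, up to a nonzero constant,
$$\int_{S_\lambda}\eta_\lambda=\frac{d^{k-1}}{d\lambda^{k-1}}\int_{S_\lambda}\frac{g\,dz_1\wedge\dots\wedge dz_d}{d\psi}.$$
The integral on the right is the derivative in $\lambda$ of the integral of $g$ over the real ball of radius $\sqrt\lambda$. It thus equals $\lambda^{d/2-1}v(\lambda)$, with $v$ holomorphic and $v(0)\neq 0$. Since $k-1\leq d/2-1$, its $(k-1)$-th derivative does not vanish for small $\lambda>0$. Hence $\eta_\lambda\notin L_s\otimes\CC$.

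For (3), take $f$ outside a countable union of proper closed subsets, so that every sub-Hodge structure $L\subset M_s$ remains one under parallel transport along all paths. The monodromy translates of $L$ are then sub-Hodge structures of $M_s$ with the same Hodge numbers as $L$. If $L\neq 0$, their sum is $M_s$ by Lemma \ref{irreducible}. So $L$ and $M_s$ have the same Hodge coniveau.
\end{proof}

\subsection{The two conjectures}
We can now complete the proofs of Theorems \ref{main1} and \ref{main2}.

\begin{theorem}\label{bloch}
Let $F_r$ be smooth of dimension $\delta_r$, with $\iota_r\geq 1$, and let $\kappa$ be given by \eqref{kappa}. Then $\CH_i(F_r)\cong\CH_i(G_r)$ for $i<\kappa$, and $\rH^{p,\kappa}(F_r)\neq 0$ for some $p>\kappa$. Moreover $\CH_\kappa(F_r)_{\rm hom}\neq 0$, and Conjecture \ref{gbc} holds for $F_r$.
\end{theorem}
\begin{proof}
The first statement is Proposition \ref{vanishing}. For the second we may assume that $f\in U$, since Hodge numbers are constant in smooth projective families. Recall that $\kappa=\min(\kappa_1-(r-1),\kappa_r)$.

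By Proposition \ref{coniveau} and \eqref{level}, for each $s\leq r$ we have $\rH^{p,m_s}(H_s)\neq 0$ with $p=h_s-m_s>m_s$. For $s=r$, Lemma \ref{cayley} gives $\rH^{p,\kappa_r}(F_r)\neq 0$ for some $p>\kappa_r$.

Suppose that $r\geq 2$. Then
$$n>c(r+1)\geq r-1+\frac{c(r+2)}2=\theta(1,r).$$
Since $\cJ_0=0$, the transpose of Proposition \ref{incidence} reads $\Psi_\beta\circ\Phi_1=a\,\Delta_{H_1}$ with $a\neq 0$. So $\Phi_1$ induces an injection $\tau_*\rho^*:\rH^*(H_1)\to\rH^*(H_r)$, of bidegree $(\nu_{1,r},\nu_{1,r})$. Now
$$m_1+\nu_{1,r}=\kappa_1-(r-1)+e_r-1.$$
By Lemma \ref{cayley} again, $\rH^{p,q}(F_r)\neq 0$ for $q=\kappa_1-(r-1)$ and some $p>q$. This proves the second statement.

It follows that the hypothesis of Conjecture \ref{gbc} can hold only for integers at most $\kappa$, and for these the conclusion is contained in the first statement. If the cycle class map were also injective on $\CH_\kappa(F_r)$, then \cite[Theorem 10.31]{Voi03} would give $\rH^{p,\kappa}(F_r)=0$ for all $p\neq\kappa$, a contradiction.
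\end{proof}

\begin{theorem}\label{ghc}
Let $f$ be very general, and assume that $\iota_r\geq 0$. Then every sub-Hodge structure of $\rH^k(F_r)$ of Hodge coniveau at least $m$ is contained in $\rN^m\rH^k(F_r)$.
\end{theorem}
\begin{proof}
The correspondence $\epsilon$ raises the Hodge coniveau by $e_r-1$, and ${}^t\epsilon$ maps $\rN^{m+e_r-1}$ to $\rN^m$. By Lemma \ref{cayley}, it is enough to prove the statement for $H_r$.

For $s\leq r$, Proposition \ref{coniveau}(2) and the semisimplicity of polarized Hodge structures provide a sub-Hodge structure
$$M'_s\subset\rN^{m_s}\rH^{h_s}(H_s)$$
with $\rH^*(H_s)=L_s\oplus M'_s$. Since $J_{j,s}\to H_j$ is a Grassmann bundle, $L_s$ is spanned by algebraic classes and by images of the $\rH^*(H_j)$, $j<s$, under correspondences. By induction, $\rH^k(H_r)$ is the sum of a space of algebraic classes and of finitely many subspaces $\Gamma_*M'_s$. Here $s\leq r$, and $\Gamma$ is a correspondence from $H_s$ to $H_r$ of bidegree $(a,a)$ with $k=h_s+2a$.

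Let $L\subset\rH^k(H_r)$ be a simple sub-Hodge structure, and let $q$ be its Hodge coniveau. By semisimplicity, $L$ lies in the sum of those subspaces above which have a simple factor isomorphic to $L$. If $\Gamma_*M'_s$ is one of them, then $q=m_s+a$ by Proposition \ref{coniveau}(3), and $\Gamma_*M'_s\subset\rN^{m_s+a}=\rN^q$. If the space of algebraic classes is one of them, then $q=k/2$, and this space lies in $\rN^q$ as well. Hence $L\subset\rN^q\rH^k(H_r)$. The theorem follows by decomposing an arbitrary sub-Hodge structure into simple ones.
\end{proof}

\end{document}
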